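\documentclass[aps,pra,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Scrambling in Random Dual-Unitary Circuits: Exact Results for Arbitrarily Weak Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast quantum information is scrambled by dual-unitary circuits dressed with one-site Haar-random unitaries. (i) For any local dimension and any non-zero entangling power, the averaged R\'enyi-2 tripartite information decreases at the maximal rate. We find its value up to exponentially small errors, uniformly in the light cone. This proves the conjecture $a^*=1$ of Bertini and Piroli. For qubits we also obtain the exact first correction, and in all cases the von Neumann tripartite information is extremal up to a term with bounded average. (ii) For every interacting qubit gate we derive the asymptotics of the averaged out-of-time-order correlator, prefactor included, on every ray inside the light cone. (iii) We show that the companion conjecture for non-random circuits is false as stated: there are completely chaotic dual-unitary circuits that scramble more slowly than Haar-random ones.
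\end{abstract}

\maketitle

\section{Introduction}

An interacting quantum system hides local information in non-local degrees of freedom, and the speed of this \emph{scrambling} is a basic property of its dynamics~\cite{HP,SS}. Two standard probes are the out-of-time-order correlator (OTOC) and the tripartite information (TI) of the evolution operator~\cite{Hosur}. Both can be computed in Haar-random circuits~\cite{NVH,vK,BP}. Dual-unitary circuits~\cite{BKP,review} are expected to be the fastest local scramblers, but dual unitarity alone fixes neither quantity.

Bertini and Piroli~\cite{BP} studied dual-unitary qubit gates dressed with one-site Haar-random unitaries. The averaged dynamics depends on one number $a\in[1/3,1]$, with $a=1$ corresponding to the swap gate. For the averaged R\'enyi-2 TI, denoted here by $\bar I_3$, they proved
\begin{equation}\label{eq:BP}
\lim_{t\to\infty}4^t e^{\bar I_3(x,t)}=4^x+4^{-x}\qquad\text{for}\quad a<\frac{1+\sqrt3}{4}\approx0.683 .
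\end{equation}
Their work left three questions. First, they conjectured that the true threshold in \eqref{eq:BP} is $a^*=1$. Second, they found the asymptotics of the OTOC only on rays $x/t\ge\xi^*_a$, a range that shrinks to the edge of the light cone as $a\to1$. Third, they conjectured the analogue of \eqref{eq:BP} for all non-random circuits that are ``completely chaotic''.

Related exact results have similar limitations. Foligno and Bertini~\cite{FB} extended the ensemble to qudits and proved maximal entanglement growth from generic states, again above a threshold in the entangling power. Recent two-replica calculations for circuits with impurities take the entangling power to be maximal~\cite{FR}. Arguments based on the leading eigenvectors of light-cone transfer matrices~\cite{BKPop,CL,FB2} send one side of the network to infinity with the other fixed. Inside the light cone, the decay rate of the OTOC was found numerically by Bensa and \v Znidari\v c~\cite{BZ}. It was later explained by a magnon picture~\cite{JLZ} and by mean-field theory supported by Monte Carlo data~\cite{Song}. To our knowledge it had not been proved for weak interactions.

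Here we answer the three questions. Our main result, Theorem~\ref{th:main}, gives $a^*=1$. It holds for every local dimension, for gates that vary in space and time, and for all positions of the cut. It also controls the von Neumann TI of single realisations. Theorem~\ref{th:otoc} gives the OTOC on all rays, and Theorem~\ref{th:clean} disproves the non-random conjecture.

The threshold in \eqref{eq:BP} comes from estimating a transfer matrix in operator norm. We use instead that its entries are non-negative, which reflects the known Markov description of operator spreading~\cite{NVH,Akhtar,Song}. Dual unitarity gives its weighted row sums exactly, and a classical inequality for non-negative matrices~\cite{Hoffman,FG} then yields sharp bounds.

Section~\ref{sec:form} sets up the formalism. The TI is treated in Sec.~\ref{sec:TI} and the OTOC in Sec.~\ref{sec:OTOC}. Section~\ref{sec:concl} concludes, and the auxiliary statements are proved in the appendices.

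\section{Formalism}\label{sec:form}

\subsection{Random dual-unitary circuits}

We consider a brick-wall circuit on $2L$ qudits of dimension $d\ge2$, and set $q=d^2$. Sites are labelled by half-integers, a time step consists of two layers, and $L$ is large enough that no light cone reaches the boundary. We write each gate as $U=\mathrm{SWAP}\cdot R$, so that $R$ couples a right-moving wire to a left-moving one. The gate is dual-unitary when both $R$ and its partial transpose are unitary~\cite{BKP}.

Let $\mathcal P\in[1/q,1]$ be the purity of the Choi state of $R$, reduced to the input and output of one wire. We define
\begin{equation}
p=\frac{q}{q-1}(1-\mathcal P),\qquad a=1-p,\qquad \theta=\frac{qa-1}{q-1}\in\Big[-\frac1{q-1},1\Big].
\end{equation}
The number $p\in[0,1]$ is the normalised entangling power of $U$~\cite{FB}. It vanishes only if $U$ is the swap gate up to one-site unitaries. For qubits $p=\frac23\cos^2 2J$ in the parametrisation of Ref.~\cite{BP}. Hence $a$ is the parameter in \eqref{eq:BP}, and every interacting qubit gate has $1/9\le\theta<1$.

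In the random circuit, each of the four legs of every gate is multiplied by an independent Haar-random element of $U(d)$. The average is denoted by $\E$.

\subsection{The folded picture}

The quantities of interest involve operators on two replicas. The one-site average projects onto the span of the identity $\ket\circ$ and the replica swap $\ket\square$. This plane has two orthonormal bases, $\{\ket\circ,\ket\bullet\}$ and $\{\ket\square,\ket\blacksquare\}$, related by
\begin{equation}
\ket\square=\frac{\ket\circ+\sqrt{q-1}\ket\bullet}{d},\qquad
\ket\blacksquare=\frac{\sqrt{q-1}\ket\circ-\ket\bullet}{d}.
\end{equation}
Write $\Pi_f=\ket f\!\bra f$. In the basis $\circ\circ,\bullet\circ,\circ\bullet,\bullet\bullet$, the averaged folded version of $R$ is
\begin{equation}\label{eq:W}
W=\begin{pmatrix}
1&0&0&0\\
0&a&0&\frac{p}{\sqrt{q-1}}\\
0&0&a&\frac{p}{\sqrt{q-1}}\\
0&\frac{p}{\sqrt{q-1}}&\frac{p}{\sqrt{q-1}}&1-\frac{2p}{q-1}
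\end{pmatrix}
=1-(1-\theta)\big(\Pi_\bullet\otimes\Pi_\blacksquare+\Pi_\blacksquare\otimes\Pi_\bullet\big).
\end{equation}
The matrix is that of Refs.~\cite{BP,FB}, and we recall its derivation in Appendix~\ref{app:gate}. It is symmetric, has non-negative entries, and is invariant under exchange of the two wires. It also commutes with the \emph{reflection} $\circ\leftrightarrow\square$, $\bullet\leftrightarrow\blacksquare$ applied to both wires.

We set $D_\circ=\Pi_\circ+\theta\Pi_\bullet$ and $D_\square=\Pi_\square+\theta\Pi_\blacksquare$, and define
\begin{equation}\label{eq:primes}
\ket{\circ'}=D_\square\ket\circ=a\ket\circ+\frac{p}{\sqrt{q-1}}\ket\bullet=\theta\ket\circ+\frac{1-\theta}{d}\ket\square .
\end{equation}
Its reflection is $\ket{\square'}=D_\circ\ket\square$. Equation \eqref{eq:W} gives the rules
\begin{equation}\label{eq:rules}
W\ket{\circ\circ}=\ket{\circ\circ},\qquad W\ket{\bullet\circ}=\ket{\bullet\circ'},\qquad \bra{\blacksquare\square}W=\bra{\blacksquare\square'}.
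\end{equation}

We draw light-cone rectangles with vertical wires running upwards and horizontal wires running to the right. A row of $m$ gates, whose horizontal wire $0$ enters in the state $g$ and leaves in the state $f$, defines the transfer matrix
\begin{equation}
T^{fg}=\bra f_0W_{0m}\cdots W_{01}\ket g_0 .
\end{equation}
A basis state $\ket\eta$ of the vertical wires is identified with the set $\eta$ of wires carrying $\bullet$, and $N\ket\eta=|\eta|\ket\eta$. We abbreviate $\ket f^{\otimes m}$ by $\ket{f^m}$. The vector $\ket{\square^m}$ has positive components, with
\begin{equation}\label{eq:pi}
\braket{\eta|\square^m}^2=q^{-m}(q-1)^{|\eta|}.
\end{equation}
The following facts, proved in Appendix~\ref{app:props}, are the basis of our analysis.

\begin{property}\label{pr:rows}
Let the gates of the row have parameters $\theta_1,\dots,\theta_m$, and let $f,g$ have non-negative components in the basis $\circ,\bullet$. Then $T^{fg}$ is symmetric and has non-negative entries. Moreover,
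\begin{equation}
T^{fg}\ket{\square^m}=r^{fg}\ket{\square^m},\qquad T^{fg}\le r^{fg}\ \text{ as quadratic forms},
\end{equation}
where $r^{fg}$ is the diagonal matrix with entries
\begin{equation}\label{eq:r}
r^{fg}(\eta)=\braket{f|\square}\braket{\square|g}+\braket{f|\blacksquare}\braket{\blacksquare|g}\prod_{i\in\eta}\theta_i .
\end{equation}
\end{property}

\section{Tripartite Information}\label{sec:TI}

\subsection{General definition}

In the Choi state of the evolution operator at time $t$, we cut the input at $0$ into $A,B$ and the output at $x$ into $C,D$. The R\'enyi-$\alpha$ TI is~\cite{Hosur,BP}
\begin{equation}
I_3^{(\alpha)}=I^{(\alpha)}(A:C)+I^{(\alpha)}(A:D)-I^{(\alpha)}(A:CD)=2L\log d-S^{(\alpha)}_{AC}-S^{(\alpha)}_{AD}.
\end{equation}
The forward light cone of the first cut and the backward light cone of the second intersect in a rectangle with sides
\begin{equation}
m=t+\lfloor x\rfloor,\qquad n=t-\lceil x\rceil .
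\end{equation}
We assume $m,n\ge1$. All gates outside the rectangle can be absorbed into unitaries acting on one of $A,B,C,D$, which change no entropy. Besides the rectangle there remain $2L-m-n$ Bell pairs, joining $A$ to $C$ or $B$ to $D$. One family of wires of the rectangle runs from $A$ to $D$, and the other from $B$ to $C$.

Dual unitarity gives $S^{(\alpha)}_{AC}=(m+n)\log d$. Let $\rho$ be the Choi state of the rectangle, reduced to the inputs and outputs of its $m$ vertical wires. Then $S^{(\alpha)}_{AD}=(2L-m-n)\log d+S^{(\alpha)}(\rho)$, and so
\begin{equation}\label{eq:I3}
I_3^{(\alpha)}=-S^{(\alpha)}(\rho)\ge-2\min(m,n)\log d .
\end{equation}
The averaged R\'enyi-2 TI of Ref.~\cite{BP} is $\bar I_3=\log Z(m,n)$, with
\begin{equation}\label{eq:Z}
Z(m,n)=\E\tr\rho^2=\bra{\square^m}T_n\cdots T_1\ket{\square^m}.
\end{equation}
Here $T_j$ is the matrix $T^{\circ\circ}$ of the $j$-th row.

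\subsection{Non-random case: a counterexample}

Suppose first that all gates equal a fixed $U$. A row with maximally mixed horizontal input and discarded horizontal output defines a channel $\Phi_m$ on the vertical wires, and the unaveraged transfer matrix is $\Phi_m\otimes\Phi_m$. Columns define analogous channels. Reference~\cite{BP} calls $U$ completely chaotic if these row and column transfer matrices have a unique eigenvector with eigenvalue one at every width. For such gates it conjectures $\tr\rho^2\approx d^{-2m}+d^{-2n}$, so that $I_3^{(2)}\simeq-2t\log d$ at $x=0$.

\begin{theorem}\label{th:clean}
For every integer $\ell\ge2$ there is a dual-unitary gate with $d=3^{\ell+1}$ that is completely chaotic in this sense and has, for all $\alpha$,
\begin{equation}\label{eq:clean}
I_3^{(\alpha)}=-2\big[\min(m,\ell n)+\min(\ell m,n)\big]\log3 .
\end{equation}
In particular, $I_3^{(\alpha)}=-\frac{4}{\ell+1}\,t\log d$ at $x=0$.
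\end{theorem}

The construction starts from the qutrit gate $R_0\ket{v,h}=\ket{v+h,h-v}$, with arithmetic in $\mathbb F_3$. This is a perfect tensor of the kind considered in Ref.~\cite{Hosur}. Both $R_0$ and its partial transpose are permutation matrices. Appendix~\ref{app:qutrit} proves the following statement.

\begin{property}\label{pr:qutrit}
For an $m\times n$ rectangle of gates $R_0$, the non-zero spectrum of $\rho$ is flat and its entropy is $2\min(m,n)\log3$.
\end{property}

\begin{proof}[Proof of Theorem~\ref{th:clean}]
Let the vertical wire consist of qutrits $v_0,\dots,v_\ell$ and the horizontal one of qutrits $h_0,\dots,h_\ell$. Set
\begin{equation}
R=\big[(R_0)_{v_0h_\ell}\cdots(R_0)_{v_0h_1}\big]\otimes\big[(R_0)_{v_\ell h_0}\cdots(R_0)_{v_1h_0}\big].
\end{equation}
In each bracket, transposing the $\ell$ qutrits that occur once gives a product of unitaries. Hence the gate is dual-unitary. An $m\times n$ rectangle of gates $R$ is the tensor product of two qutrit rectangles, of sizes $m\times\ell n$ and $\ell m\times n$. Property~\ref{pr:qutrit} and \eqref{eq:I3} give \eqref{eq:clean}.

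For $n\ge\ell m$ the entropy is $2m\log d$, so $\rho$ is maximally mixed. Since $\rho$ is the Choi state of $\Phi_m^n$, this channel is completely depolarising. Therefore $\Phi_m\otimes\Phi_m$ has a simple eigenvalue one, and all its other eigenvalues vanish. Taking $m\ge\ell n$ gives the same conclusion for columns.
\end{proof}

For $d=27$ the slope at $x=0$ is $-2\log9$. This is smaller in modulus even than the slope $-2\log[(d^2+1)/2d]\approx-2\log13.5$ of Haar-random circuits~\cite{BP}. The example is a tensor product of two circuits, and the conjecture may still hold for generic gates or under stronger chaoticity assumptions. It does show that a gap at every width is not enough to fix the rate.

\subsection{Random case: all entangling powers}

We return to the random circuit and allow $U$ to depend on the space-time position. We assume that
\begin{equation}\label{eq:hyp}
|\theta|\le\vartheta\quad\text{for all gates, with some }\vartheta\in(0,1).
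\end{equation}
Since $\theta\ge-1/3$, such a $\vartheta$ exists exactly when the entangling powers are bounded away from zero. Define
\begin{equation}
\lambda_k=\frac{1+(q-1)\vartheta^k}{q},
\end{equation}
so that $1/q<\lambda_2<\lambda_1<1$.

\begin{theorem}\label{th:main}
(a) Under \eqref{eq:hyp}, for all $m,n\ge1$,
\begin{equation}\label{eq:main}
Z(m,n)=\big(d^{-2m}+d^{-2n}\big)\Big[1+O\big((m+n)\lambda_1^{\max(m,n)}\big)\Big].
\end{equation}
(b) Let all gates have the same entangling power $0<p<1-1/q$. Take $\vartheta=\theta$, so that $\lambda_1=a$ and $\lambda_2=b:=a^2+p^2/(q-1)$. Then
\begin{equation}\label{eq:second}
Z(m,n)=\frac{1+(q-1)ma^n}{q^m}+\frac{1+(q-1)na^m}{q^n}+O\Big(\frac{(m+n)^2b^{\max(m,n)}}{q^{\min(m,n)}}\Big).
\end{equation}
The implied constants depend only on $d$ and $\vartheta$.
\end{theorem}

For qubits and a fixed integer $x$, part (b) reads
\begin{equation}
4^te^{\bar I_3(x,t)}=4^x+4^{-x}+3a^t\big[(t+x)(4a)^{-x}+(t-x)(4a)^x\big]+O(t^2b^t)
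\end{equation}
for every $a\in[1/3,1)$. Thus $a^*=1$, and the limit \eqref{eq:BP} is approached exactly as $ta^t$.

We derive the theorem from explicit bounds in terms of
\begin{equation}
z_{kl}=q^{-m-n}\binom mk\binom nl(q-1)^{k+l}\vartheta^{kl},\qquad
\Sigma_j=\sum_{k,l\ge j}z_{kl}.
\end{equation}
The binomial theorem gives
\begin{equation}\label{eq:binom}
\sum_{l\ge0}z_{kl}=q^{-m}\binom mk(q-1)^k\lambda_k^n,\qquad \Sigma_0-\Sigma_1=q^{-m}+q^{-n}-q^{-m-n}.
\end{equation}
Two more ingredients are needed, both proved in Appendix~\ref{app:props}. The first is a weighted version of the inequality between numbers of walks and powers of degrees in a graph~\cite{Hoffman,FG}.

\begin{property}\label{pr:walks}
Let $M_1,\dots,M_n$ be symmetric matrices with non-negative entries, and let $\ket s$ have positive components $s_\eta$. Suppose that $M_j\ket s=r\ket s$ for all $j$, with the same positive diagonal matrix $r$. Then
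\begin{equation}
\bra sM_n\cdots M_1\ket s\le\sum_\eta s_\eta^2\,r(\eta)^n .
\end{equation}
\end{property}

\begin{property}\label{pr:sums}
For $j=1,2$ we have $\Sigma_j=O\big((m+n)^jq^{-\min(m,n)}\lambda_j^{\max(m,n)}\big)$.
\end{property}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) Let $\ket{s_k}$ be the projection of $\ket{\square^m}$ onto $N\ge k$. By \eqref{eq:rules}, $T_j\ket{\circ^m}=\ket{\circ^m}$. Since $T_j$ is symmetric, it also preserves the sector $N\ge1$. Hence
\begin{equation}
Z=q^{-m}+\bra{s_1}T_n\cdots T_1\ket{s_1},\qquad \braket{s_1|s_1}=1-q^{-m}.
\end{equation}
Let $\theta_{ij}$ belong to the $i$-th gate of row $j$, and let $G_j$ be diagonal with entries $\prod_{i\in\eta}\theta_{ij}$. Property~\ref{pr:rows} gives $\bra{s_1}T_j=\bra{s_1}r_j$, with $r_j=[1+(q-1)G_j]/q$. Applying this to one row after the other yields
\begin{equation}\label{eq:tele}
\bra{s_1}T_n\cdots T_1\ket{s_1}-q^{-n}\braket{s_1|s_1}
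=(q-1)\sum_{j=1}^nq^{j-n-1}\bra{s_1}G_jT_{j-1}\cdots T_1\ket{s_1}.
\end{equation}

Now put $\bar r=[1+(q-1)\vartheta^N]/q$ and $M_j=T_j+\bar r-r_j$. These matrices are symmetric, dominate $T_j$ entrywise, and satisfy $M_j\ket{s_1}=\bar r\ket{s_1}$. They therefore obey \eqref{eq:tele} with $G_j$ replaced by $\vartheta^N\ge|G_j|$. Comparing the two identities term by term, the modulus of the left-hand side of \eqref{eq:tele} is at most
\begin{equation}
\bra{s_1}M_n\cdots M_1\ket{s_1}-q^{-n}\braket{s_1|s_1}
\le\sum_{k\ge1}q^{-m}\binom mk(q-1)^k\big(\lambda_k^n-q^{-n}\big)=\Sigma_1 .
\end{equation}
Here we used Property~\ref{pr:walks} in the sector $N\ge1$, together with \eqref{eq:pi} and \eqref{eq:binom}. We have shown
\begin{equation}\label{eq:bound1}
\big|Z-q^{-m}-q^{-n}+q^{-m-n}\big|\le\Sigma_1 .
\end{equation}
Property~\ref{pr:sums} and $\lambda_1>1/q$ give \eqref{eq:main}.

(b) All rows now have the same matrix $T$. Every state with a single $\bullet$ is an eigenvector of $T$ with eigenvalue $a$. Indeed, by \eqref{eq:rules} the horizontal wire leaves the occupied site in the state $\circ'$. Its $\bullet$ component stays $\bullet$ across the remaining empty sites and is annihilated by $\bra\circ$, while its $\circ$ component has weight $a$.

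It follows that the sector $N\ge2$ is invariant, and
\begin{equation}
Z=\sum_{l\ge0}(z_{0l}+z_{1l})+\bra{s_2}T^n\ket{s_2}.
\end{equation}
Equation \eqref{eq:tele} holds with $s_2$ in place of $s_1$ and $G_j=\theta^N\ge0$. Also $T^{j-1}\ket{s_2}\ge q^{1-j}\ket{s_2}$ componentwise. Therefore
\begin{equation}
\bra{s_2}T^n\ket{s_2}\ge q^{-n}\bra{s_2}\big[1+n(q-1)\theta^N\big]\ket{s_2}=\sum_{k\ge2}(z_{k0}+z_{k1}).
\end{equation}
Together with \eqref{eq:bound1}, this gives
\begin{equation}\label{eq:bound2}
\Sigma_0-\Sigma_2\le Z\le\Sigma_0 .
\end{equation}
By \eqref{eq:binom} and its counterpart with $m$ and $n$ exchanged, $\Sigma_0-\Sigma_2$ equals the two explicit terms of \eqref{eq:second} minus $\sum_{k,l\le1}z_{kl}=O(mn\,q^{-m-n})$. Property~\ref{pr:sums} completes the proof.
\end{proof}

The corrections in \eqref{eq:second} count the one-site operators that cross the whole rectangle without spreading. Because \eqref{eq:I3} holds for each realisation, the theorem also constrains the TI before any average is taken.

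\begin{corollary}
Assume \eqref{eq:hyp}, and let $0\le\alpha\le2$, which includes the von Neumann case. The deviation $\Delta=I_3^{(\alpha)}+2\min(m,n)\log d$ from the extremal value satisfies
\begin{equation}\label{eq:cor}
\Delta\ge0,\qquad \E\,e^{\Delta}\le1+d^{-2|m-n|}+O(t\lambda_1^t).
\end{equation}
Hence $\E\Delta\le\log2+o(1)$ uniformly in $x$, and almost surely $\max_x\Delta=O(\log t)$. If $x/t\to\xi$ with $0<|\xi|<1$, then $\Delta\to0$ almost surely.
\end{corollary}

\begin{proof}
R\'enyi entropies decrease with $\alpha$, so $e^\Delta\le q^{\min(m,n)}\tr\rho^2$. Then \eqref{eq:cor} follows from \eqref{eq:I3} and \eqref{eq:main}, and Jensen's inequality bounds $\E\Delta$. Markov's inequality gives $\Pr(\Delta\ge3\log t)=O(t^{-3})$. This is summable over $x$ and $t$, so the Borel--Cantelli lemma applies. On a ray with $\xi\ne0$, the quantity $\E\Delta\le\E e^\Delta-1$ is exponentially small in $t$. Thus $\sum_t\Delta$ is almost surely finite.
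\end{proof}

\section{Out-of-time-order correlators}\label{sec:OTOC}

Let $\sigma,\tau$ be traceless Hermitian one-site operators with $\tr\sigma^2=\tr\tau^2=d$, and consider $d^{-2L}\,\E\tr[\sigma(t)\tau\sigma(t)\tau]$. Only the gates in the rectangle spanned by the two light cones contribute. For operators at distance $x$, its sides are $m=t+x+O(1)$ and $n=t-x+O(1)$~\cite{BP}.

We draw the wire carrying $\sigma$ as the first of the $m$ vertical wires. The operator $\tau$ sits on an outgoing leg of the opposite corner. We call the correlator $O_\parallel(m,n)$ if this leg is vertical and $O_\perp(m,n)$ if it is horizontal.

\begin{theorem}\label{th:otoc}
Let all gates have the same entangling power $0<p<1-1/q$. This includes every interacting qubit gate. There is $c>0$, depending only on $d$ and $p$, such that
\begin{equation}\label{eq:Opar}
a^n+np\theta a^{n-1}\le O_\parallel(m,n)\le a^n+np\theta\big(a+p\theta e^{-c(m-2)}\big)^{n-1}
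\end{equation}
for $m\ge2$ and $n\ge1$. Moreover, for $m,n\ge1$,
\begin{equation}\label{eq:Operp}
O_\perp(m,n)=\theta\big(a^{m-1}+a^{n-1}\big)\Big[1+O\big(e^{-c\max(m,n)}\big)\Big].
\end{equation}
\end{theorem}

For qubits $p\theta=(1-a)(4a-1)/3$, and the lower bound in \eqref{eq:Opar} is the expression derived in Ref.~\cite{BP} for $x/t\ge\xi_a^*$. The theorem shows that it is asymptotically exact whenever $ne^{-cm}\to0$, in particular on every ray $-1<x/t\le1$. Equation \eqref{eq:Operp} covers the other sublattice throughout the light cone. At fixed $x$ both correlators decay by a factor $a$ per time step, which is the rate reported in Refs.~\cite{BZ,JLZ,Song}.

To set up the proof, we write both correlators as $d^{m+n}/(q-1)$ times a rectangle of gates $W$ (Appendix~\ref{app:gate}). All incoming legs carry $\circ$, except for a $\bullet$ at the position of $\sigma$. All outgoing legs carry $\square$, except for a $\blacksquare$ at the position of $\tau$. The relevant transfer matrix is
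\begin{equation}
K_w=d\,T^{\square'\circ'},
\end{equation}
acting on $w\ge0$ wires. Equation \eqref{eq:r} gives $d\,r^{\square'\circ'}=d\,r^{\circ'\square'}=a+p\theta\,\theta^N$. Property~\ref{pr:rows} and the reflection symmetry then yield
\begin{equation}\label{eq:Kact}
K_w\ket{\square^w}=a\ket{\square^w}+p\theta\ket{\square'^{\,w}},\qquad
K_w\ket{\circ^w}=a\ket{\circ^w}+p\theta\ket{\circ'^{\,w}}.
\end{equation}
These relations correspond to the recurrences of Ref.~\cite{BP}. The new step is the following estimate, proved in Appendix~\ref{app:otoc}.

\begin{property}\label{pr:u}
Let $0<\theta<1$ and $u_j(w)=d^w\bra{\square^w}K_w^j\ket{\circ'^{\,w}}$. There is $\epsilon\in(0,1)$, depending only on $d$ and $p$, such that for all $j,w\ge0$
\begin{equation}
\big(a+p\theta^{w+1}\big)^j\le u_j(w)\le\big(a+p\theta\epsilon^w\big)^j .
\end{equation}
\end{property}

\begin{proof}[Proof of Theorem~\ref{th:otoc}]
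In $O_\parallel$, the rules \eqref{eq:rules} remove the first and last columns. They change the left and right boundary states to $\circ'$ and $\square'$, and produce the factor $\braket{\square|\bullet}\braket{\blacksquare|\circ}=(q-1)/q$. With $w=m-2$, Eq.~\eqref{eq:Kact} gives
\begin{equation}\label{eq:Oparsum}
O_\parallel=d^w\bra{\square^w}K_w^n\ket{\circ^w}=a^n+p\theta\sum_{j=0}^{n-1}a^{n-1-j}u_j(m-2).
\end{equation}
Property~\ref{pr:u} now implies \eqref{eq:Opar}.

In $O_\perp$ we remove the first column and then the last row. This produces the factor $\braket{\square|\bullet}\braket{\blacksquare|\circ'}=\theta(q-1)/q$. With $w=m-1$ we obtain
\begin{equation}\label{eq:Operpnet}
O_\perp=\theta\,d^w\bra{\square'^{\,w}}\big(d\,T^{\square\circ'}\big)^{n-1}\ket{\circ^w}.
\end{equation}
Reflect all states of this network, rotate it by $180^\circ$, and exchange rows with columns. Each step preserves its value, and the result has the original boundary states. Hence $O_\perp(m,n)=O_\perp(n,m)$, and we may assume $m\ge n$.

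Equations \eqref{eq:primes} and \eqref{eq:rules} give $d\,T^{\square\circ'}\ket{\circ^w}=a\ket{\circ^w}+p\ket{\circ'^{\,w}}$. The network $d^w\bra{\square'^{\,w}}(d\,T^{\square\circ'})^j\ket{\circ'^{\,w}}$, read column by column, equals $u_w(j)$. Therefore
\begin{equation}\label{eq:Operpsum}
O_\perp/\theta=a^{n-1}+p\sum_{j=0}^{n-2}a^{n-2-j}u_{m-1}(j).
\end{equation}
Since $u_{m-1}(j)\ge a^{m-1}$, this is at least $a^{n-1}+a^{m-1}-a^{m+n-2}$.

For the upper bound, note that $a+p\theta<1$ and choose $\delta>0$ with $a^{-\delta}(a+p\theta)<1$. By Property~\ref{pr:u}, the terms with $j<\delta m$ contribute at most
\begin{equation}
a^{n-2-\delta m}(a+p\theta)^{m-1}=a^{n-1}O(e^{-cm}),
\end{equation}
and those with $j\ge\delta m$ contribute at most
\begin{equation}
\big(a+p\theta\epsilon^{\delta m}\big)^{m-1}=a^{m-1}\big[1+O(e^{-cm})\big],
\end{equation}
for small enough $c>0$. This proves \eqref{eq:Operp}.
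\end{proof}

The logarithmic distance from the edge required by \eqref{eq:Opar} cannot be dispensed with. By \eqref{eq:Oparsum} and the lower bound in Property~\ref{pr:u}, the ratio $O_\parallel/(a^n+np\theta a^{n-1})$ diverges when $n\theta^m\to\infty$.

\section{Conclusions}\label{sec:concl}

Any non-zero entangling power makes a random dual-unitary circuit scramble at the maximal rate, as measured by the TI with R\'enyi index up to two. For qubits, the interaction strength enters the averaged R\'enyi-2 TI at fixed $x$ only through a correction of order $ta^t$. The same number $a$ sets the decay of the OTOC on every ray. Without randomness, uniqueness of the fixed point of the light-cone transfer matrices does not guarantee the maximal rate.

Several questions lie beyond our two-replica method. We have not treated R\'enyi indices above two, and at fixed $x$ we only bound the constant term of the von Neumann TI. Part (a) of Theorem~\ref{th:main} covers all entangling powers, but part (b) and Theorem~\ref{th:otoc} leave out $p\ge1-1/d^2$, which occurs only for $d\ge3$. It would also be interesting to find a condition on a non-random gate that excludes examples such as Theorem~\ref{th:clean} and implies the maximal rate.

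\appendix

\section{The averaged gate and the boundary states}\label{app:gate}

Let $P_0=1,P_1,\dots,P_{q-1}$ be a Hermitian basis with $\tr P_\mu P_\nu=d\,\delta_{\mu\nu}$. We give operators on two replicas the normalised Hilbert--Schmidt product. Then
\begin{equation}
\ket\circ=1\otimes1,\qquad \ket\bullet=\frac1{\sqrt{q-1}}\sum_{\mu\ne0}P_\mu\otimes P_\mu,\qquad \ket\square=\frac1d\sum_\mu P_\mu\otimes P_\mu .
\end{equation}
It follows that $\bra{\eta'}W\ket\eta=(q-1)^{-(|\eta|+|\eta'|)/2}F_{\eta'\eta}$, where
\begin{equation}
F_{\eta'\eta}=\sum_{P,P'}\big(d^{-2}\tr[P'RPR^\dagger]\big)^2 .
\end{equation}
The sum runs over two-site basis operators $P,P'$ with supports $\eta,\eta'$.

Unitarity gives $F_{\circ\circ,\circ\circ}=1$, and makes both the row and the column labelled by $\eta$ sum to $(q-1)^{|\eta|}$. By dual unitarity, the input of one wire and the output of the other are jointly maximally mixed in the Choi state. Hence $F_{\bullet\circ,\circ\bullet}=F_{\circ\bullet,\bullet\circ}=0$. Expanding the reduced Choi state of either wire gives $q\mathcal P=1+F_{\bullet\circ,\bullet\circ}=1+F_{\circ\bullet,\circ\bullet}$. These conditions fix all entries and give the matrix in \eqref{eq:W}. Its second form follows from $1-\theta=qp/(q-1)$.

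For the OTOC, the projection of $\sigma\otimes\sigma$ is $\ket\bullet/\sqrt{q-1}$. On an outgoing leg without an insertion, the functional $X\otimes Y\mapsto d^{-1}\tr[XY]$ equals $d\bra\square$. The functional $X\otimes Y\mapsto d^{-1}\tr[X\tau Y\tau]$ takes the value $1$ on $\ket\circ$ and $0$ on $\ket\square$. On their span it therefore equals $d\bra\blacksquare/\sqrt{q-1}$. This gives the network of Sec.~\ref{sec:OTOC}.

\section{Proofs of Properties~\ref{pr:rows}, \ref{pr:walks} and \ref{pr:sums}}\label{app:props}

\emph{Property~\ref{pr:rows}.} The entries of $T^{fg}$ are non-negative because those of $W$, $f$ and $g$ are. By the second form of \eqref{eq:W}, contracting the horizontal wire leaves a real combination of tensor products of $1$, $\Pi_\bullet$ and $\Pi_\blacksquare$. Hence $T^{fg}$ is symmetric. The same form gives
\begin{equation}
\bra\square_iW_{0i}\ket\circ_i=\braket{\square|\circ}\,1,\qquad
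\bra\square_iW_{0i}\ket\bullet_i=\braket{\square|\bullet}\,(\Pi_\square+\theta_i\Pi_\blacksquare),
\end{equation}
as operators on the horizontal wire. Multiplying along the row yields $\bra{\square^m}T^{fg}\ket\eta=r^{fg}(\eta)\braket{\square^m|\eta}$, which by symmetry is the stated identity. Finally, with $s_\eta=\braket{\eta|\square^m}$ and any real $\psi$,
\begin{equation}
\bra\psi(r^{fg}-T^{fg})\ket\psi=\frac12\sum_{\eta,\eta'}T^{fg}_{\eta\eta'}s_\eta s_{\eta'}\Big(\frac{\psi_\eta}{s_\eta}-\frac{\psi_{\eta'}}{s_{\eta'}}\Big)^2\ge0 .
\end{equation}

\emph{Property~\ref{pr:walks}.} For $n=1$ there is equality, so let $n\ge2$. The matrices
\begin{equation}
Q_j(\eta,\eta')=\frac{M_j(\eta,\eta')\,s_{\eta'}}{r(\eta)\,s_\eta}
\end{equation}
are stochastic. By the symmetry of $M_j$, they all preserve the measure $\nu(\eta)=s_\eta^2r(\eta)$. We have
\begin{equation}
\bra sM_n\cdots M_1\ket s=\sum_{\eta_0,\dots,\eta_n}\nu(\eta_0)\prod_{j=1}^nQ_j(\eta_{j-1},\eta_j)\prod_{j=1}^{n-1}r(\eta_j).
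\end{equation}
By the inequality of arithmetic and geometric means, the last product is at most $\frac1{n-1}\sum_{j=1}^{n-1}r(\eta_j)^{n-1}$. Each $\eta_j$ has marginal $\nu$, so the sum is at most $\sum_\eta\nu(\eta)r(\eta)^{n-1}$, as claimed.

\emph{Property~\ref{pr:sums}.} Let $l_0=O(\log(m+n))$ be the least positive integer with $(m+n)(q-1)\vartheta^{l_0}\le1$. For $l\ge l_0$ and $y=(q-1)\vartheta^l$, the bound $\binom m{j+i}\le m^j\binom mi$ gives
\begin{equation}
\sum_{k\ge j}\binom mky^k\le(my)^j(1+y)^m\le e\,(my)^j .
\end{equation}
Summing over $l$, the terms of $\Sigma_j$ with $l\ge l_0$ contribute at most $e[m(q-1)]^jq^{-m-n}(q\lambda_j)^n$. The terms with $k\ge l_0$ obey the same bound with $m$ and $n$ exchanged. Those with $k,l<l_0$ contribute at most
\begin{equation}
q^{-m-n}(qm)^{l_0}(qn)^{l_0}=q^{-m-n}e^{O(\log^2(m+n))}.
\end{equation}
Since $q\lambda_j>1$, all three contributions are $O\big((m+n)^jq^{-m-n}(q\lambda_j)^{\max(m,n)}\big)$, which is the claim.

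\section{Proof of Property~\ref{pr:qutrit}}\label{app:qutrit}

The rectangle acts as a linear bijection of $\mathbb F_3^{m+n}$. Its Choi state is the uniform superposition over the graph $\mathcal L$ of this map. Let $\mathcal L_v$ and $\mathcal L_h$ be the subspaces of $\mathcal L$ supported on the vertical and on the horizontal legs. Splitting $\mathcal L$ into cosets of $\mathcal L_v\oplus\mathcal L_h$ gives a Schmidt decomposition with equal coefficients. The entropy is therefore
\begin{equation}\label{eq:Slin}
(m+n-\dim\mathcal L_v-\dim\mathcal L_h)\log3 .
\end{equation}

To find $\mathcal L_v$, take vertical inputs $v_1,\dots,v_m$ and vanishing horizontal inputs. Let $V_i(y)$ be the generating series of the vertical values entering the gates of column $i$, and $H_i(y)$ that of the horizontal values leaving them. Row $j$ carries the weight $y^{j-1}$. Then $H_0=0$ and
\begin{equation}
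V_i=v_i+y(V_i+H_{i-1}),\qquad H_i=H_{i-1}-V_i .
\end{equation}
Over $\mathbb F_3$ this gives $(1-y)H_i=(1+y)H_{i-1}-v_i$, and so
\begin{equation}
(1-y)^mH_m=-\sum_{i=1}^mv_i(1+y)^{m-i}(1-y)^{i-1}.
\end{equation}
Since $1+y$ and $1-y$ are linearly independent, the $m$ polynomials on the right form a basis of the polynomials of degree below $m$. The $n$ horizontal outputs vanish exactly when the right-hand side is divisible by $y^n$. Hence $\dim\mathcal L_v=\max(m-n,0)$.

The substitution $(v,h)\mapsto(h,-v)$ commutes with the gate and exchanges the two families of wires. Thus $\dim\mathcal L_h=\max(n-m,0)$, and \eqref{eq:Slin} equals $2\min(m,n)\log3$.

\section{Proof of Property~\ref{pr:u}}\label{app:otoc}

We first bound the norm of $K_w$. The last expression in \eqref{eq:primes} and its reflection give
\begin{equation}\label{eq:Kexp}
K_w=d\,\theta^2T^{\square\circ}+\theta(1-\theta)\big(T^{\circ\circ}+T^{\square\square}\big)+\frac{(1-\theta)^2}{d}T^{\circ\square}.
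\end{equation}
Put $X=D_\circ^{\otimes w}=\theta^N$ and $Y=D_\square^{\otimes w}$. Property~\ref{pr:rows} gives the first three of the operator inequalities
\begin{equation}
T^{\square\circ}\le\frac1d,\qquad T^{\circ\square}\le\frac1d,\qquad
T^{\circ\circ}\le\frac{1+(q-1)X}{q},\qquad T^{\square\square}\le\frac{1+(q-1)Y}{q},
\end{equation}
and the fourth is the reflection of the third. Since $0\le X,Y\le1$, a standard block-matrix argument gives
\begin{equation}
\|X+Y\|=\left\|\begin{pmatrix}X&X^{1/2}Y^{1/2}\\Y^{1/2}X^{1/2}&Y\end{pmatrix}\right\|\le1+\|X^{1/2}Y^{1/2}\|=1+\kappa^w,
\end{equation}
where $\kappa=\|D_\circ^{1/2}D_\square^{1/2}\|$. We have $\kappa<1$, because $D_\square^{1/2}$ preserves the norm only of multiples of $\ket\square$, which $D_\circ^{1/2}$ strictly shortens.

Inserting these bounds into \eqref{eq:Kexp}, and using $a=\theta+(1-\theta)/q$, we find $K_w\le a+p\theta\kappa^w$. The matrix $K_w$ is symmetric with non-negative entries, so its norm is its largest eigenvalue. Hence
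\begin{equation}\label{eq:Knorm}
\|K_w\|\le a+p\theta\kappa^w .
\end{equation}

Using \eqref{eq:Knorm} directly on $u_j$ would lose a factor exponential in $w$. To avoid this, introduce the non-negative weights
\begin{equation}
\nu_j(\eta)=d^w\braket{\square^w|\eta}\bra\eta K_w^j\ket{\circ'^{\,w}},
\end{equation}
whose sum is $u_j$. From $\braket{\square|\circ'}=1/d$ and \eqref{eq:Kact},
\begin{equation}\label{eq:urec}
u_0=1,\qquad u_{j+1}=a\,u_j+p\theta\sum_\eta\nu_j(\eta)\,\theta^{|\eta|}.
\end{equation}
The lower bound follows at once from $\theta^{|\eta|}\ge\theta^w$.

For the upper bound, note that $\braket{\circ'|\circ'}=b<1$. Choose $\beta>1$ so large that $\gamma=[1+(q-1)\theta^{2\beta}]\,b<1$, and set
\begin{equation}
\epsilon=\max\big(\kappa,\gamma^{1/(2\beta)}\big),\qquad \Lambda=a+p\theta\epsilon^w .
\end{equation}
The Cauchy--Schwarz inequality and \eqref{eq:Knorm} give
\begin{equation}
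\sum_\eta\nu_j(\eta)\,\theta^{\beta|\eta|}=d^w\bra{\square^w}\theta^{\beta N}K_w^j\ket{\circ'^{\,w}}\le\gamma^{w/2}\Lambda^j .
\end{equation}
Suppose that $u_j\le\Lambda^j$, which is true for $j=0$. H\"older's inequality then gives
\begin{equation}
\sum_\eta\nu_j(\eta)\,\theta^{|\eta|}\le u_j^{1-1/\beta}\big(\gamma^{w/2}\Lambda^j\big)^{1/\beta}\le\epsilon^w\Lambda^j .
\end{equation}
By \eqref{eq:urec}, $u_{j+1}\le\Lambda^{j+1}$, and the claim follows by induction.

\end{document}
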